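\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}\,}

\begin{document}

\title{Recovery of photonic band structure from small clusters with exponential accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We connect the band structure of an infinite photonic crystal to the response of small open clusters of its particles by an exact identity. It holds for the three-dimensional Maxwell equations at any index contrast. The Wigner delay times of clusters of at most $N$ particles give the unsmoothed density of states of the crystal, in bands and in gaps, with an error exponentially small in $N$ at all frequencies outside a discrete set. The Green functions of such clusters enclose the dispersion curves with exponential accuracy, uniformly in the Brillouin zone. The known finite-size correction is of order $N^{-1/3}$, and we prove that no single face centered cubic cluster of spheres, whatever its shape, does better. Eight clusters already make the error exponentially small in their linear size. The identity for the density of states persists on average when the particles are randomly displaced.
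\end{abstract}

\maketitle

A periodic dielectric constant arranges electromagnetic waves into bands $\omega_n(\mathbf k)$ and can remove all states from an interval of frequencies \cite{yablonovitch,john}. Bands and gaps belong to an infinite crystal, whereas every sample is finite and radiates. Yamilov and Cao \cite{yc} found numerically that the dwell times of 5 dielectric spheres carry traces of the bands, that those of 32 spheres resemble the density of states (DOS) of the crystal, and that the resemblance survives random displacements of half a radius. This leaves a quantitative question: \textit{How accurately do clusters of $N$ particles fix the spectrum of the infinite crystal?} The answers available for the total DOS are power laws at best. In a gap, the DOS of a sample of size $L\sim N^{1/3}$ falls only as $1/L$ \cite{hasan,skipetrov} and depends on the shape \cite{antezza,rocha}. Exponential decay is seen for the local DOS deep inside the sample \cite{mavidis}. Rigorous results include weak convergence to the bulk for the scattering phase of Schr\"odinger operators \cite{ks} and for capacitance-matrix models of resonator arrays \cite{adh}, and surface-order trace estimates for such models \cite{afjqu}. In this letter we eliminate the surface term and obtain errors exponentially small in $N$.

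Our starting point is inclusion and exclusion over subclusters, as in the finite-lattice and linked-cluster methods of statistical mechanics \cite{enting,rigol}. In a tight-binding model a polynomial in the Hamiltonian couples a bounded number of atoms at a time \cite{cyrot}. Thomas, Chen and Ortner \cite{tco} used this to prove exponential convergence of many-body approximations to analytic observables. For light the moments of the DOS diverge, the coupling decays only as the inverse distance, and each cluster is embedded in a continuum.

We therefore replace the order of a moment by \textit{time of flight}. Schaden \cite{schaden} related irreducible many-body spectral functions of a scalar field to closed paths touching all the bodies. Fang and Strohmaier \cite{fs} proved, for scalar waves and impenetrable obstacles, that the interaction part of the wave trace vanishes until a round trip between two obstacles is possible. We prove a version for vector waves and any number of penetrable bodies.

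Four results follow: (i) clusters of at most $N$ particles determine the Bloch spectrum exactly up to a time proportional to $N$, and enclose the dispersion curves to within $Ce^{-\gamma N}$; (ii) their Wigner delays alone give the unsmoothed DOS with an exponentially small error, and can certify a complete gap; (iii) a single face centered cubic (FCC) cluster of spheres always has an error of order at least $N^{-1/3}$; (iv) the exact relation for the DOS extends to random displacements and random defects.

We set the speed of light to 1. Let $\Lambda$ be a three-dimensional lattice with primitive cell $\mathcal C$ of volume $v$. A particle is a bounded measurable function $\chi\ge0$ vanishing outside a compact set $B$. The particle at site $j$ occupies $B_j=B+j$. A set $X\subset\Lambda$ has the dielectric constant
\[
\epsilon_X(\mathbf x)=1+\sum_{j\in X}\chi(\mathbf x-j),\qquad 1\le\epsilon_X\le\epsilon_{\max}.
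\]
A finite $X$ is a cluster, $X=\Lambda$ is the crystal, and $X=\emptyset$ is vacuum. Particles may touch, so every bounded periodic $\epsilon\ge1$ is included. The magnetic field is governed by the self-adjoint operator $\Omega_X^2=\nabla\times\epsilon_X^{-1}\nabla\times$, defined by its quadratic form on square integrable vector fields. Our example is the FCC crystal of Ref.~\onlinecite{yc}. Its spheres have radius $a=0.475$ cm and index 3.14, the nearest-neighbor distance is $d=1.9$ cm, and the air gap is $g=d-2a=0.95$ cm.

Two standard facts will be needed. The first is causality. Let $U_X(t)$ propagate square integrable pairs $(\mathbf D,\mathbf H)$, with no divergence condition imposed. For $\mathbf D(0)=0$ it gives $\mathbf H(t)=\cos(t\Omega_X)\mathbf H(0)$. Let $\psi$ be bounded with $|\nabla\psi|\le1$. Poynting's theorem and $2|\mathbf E||\mathbf H|\le\epsilon|\mathbf E|^2+|\mathbf H|^2$ show that $\int e^{\kappa\psi}(\epsilon|\mathbf E|^2+|\mathbf H|^2)d\mathbf x$ grows at most as $e^{\kappa|t|}$. Take for $\psi$ the truncated distance from the initial support and let $\kappa\to\infty$. The field then stays within distance $|t|$ of that support. By uniqueness, it depends only on $\epsilon$ within this distance.

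The second fact bounds the number of states. With periodic or Bloch boundary conditions, $\Omega_X$ vanishes on gradients and has discrete frequencies $\omega_n$ on divergence-free fields. These two subspaces do not depend on $\epsilon$. The min--max principle therefore compares $\omega_n$ with the vacuum frequencies $\omega_n^0$:
\begin{equation}
\omega_n\ge\omega_n^0/\sqrt{\epsilon_{\max}}.
\label{weyl}
\end{equation}
In particular, the number of frequencies below $\omega$ grows at most cubically.

An open cluster has no discrete frequencies to count, so we probe it with windows. A \textit{window of duration} $T$ is a real function
\begin{equation}
f(\omega)=\int\phi(t)\cos\omega t\,dt,
\label{window}
\end{equation}
where $\phi$ is even and vanishes for $|t|>T$, and $\|f\|=\sup(1+|\omega|)^4|f(\omega)|$ is finite. Put $F_X=f(\Omega_X)-f(\Omega_\emptyset)$. By causality $F_X$ annihilates fields supported farther than $T$ from the cluster. Being self-adjoint, it acts only inside this neighborhood. It is thus unchanged if space is closed into a torus whose side exceeds the diameter of the cluster by $4T+1$. On the torus the gradients cancel, and Eq.~(\ref{weyl}) bounds the trace norm:
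\begin{equation}
\|F_X\|_1\le C_X(1+T)^3\|f\|.
\label{tr1}
\end{equation}
Cutting $\phi$ smoothly into pieces of unit length and summing Eq.~(\ref{tr1}), we also obtain, without any condition on the support,
\begin{equation}
\|F_X\|_1\le C'_X\max_{0\le i\le4}\sup_t\,(1+|t|)^5|\phi^{(i)}(t)|.
\label{tr2}
\end{equation}

The response of a cluster is described by
\[
W_X(\mathbf R)=\Tr\tau_{\mathbf R}F_X,\qquad
(\tau_{\mathbf R}\mathbf H)(\mathbf x)=\mathbf H(\mathbf x+\mathbf R),
\]
with $\mathbf R\in\Lambda$. By Eq.~(\ref{tr2}), $e^{-\Omega_X^2}-e^{-\Omega_\emptyset^2}$ is of trace class. The Birman--Krein theorem \cite{yafaev} then applies and gives
\begin{equation}
W_X(0)=\int_0^\infty f\rho_X\,d\omega,\quad
\rho_X=\frac1{2\pi i}\frac{d}{d\omega}\ln\det\hat S_X .
\label{bk}
\end{equation}
Here $\hat S_X$ is the scattering matrix, the phase is taken on Krein's branch, and the derivative is a distribution. Thus $2\pi\rho_X$ is the total Wigner delay, with added $\delta$ peaks at bound states if there are any. This is the density of resonant states for which the dwell time served as a substitute in Ref.~\onlinecite{yc}. For $\mathbf R\ne0$, $W_X(\mathbf R)$ is the windowed change of the cross DOS \cite{caze} between $\mathbf x$ and $\mathbf x+\mathbf R$, integrated over $\mathbf x$. It involves the Green function near the cluster, while $\rho_X$ involves only the far field.

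For a nonempty cluster $Y$ define the irreducible response
\begin{equation}
G_Y=\sum_{Z\subset Y}(-1)^{|Y|-|Z|}F_Z,\quad
u_Y(\mathbf R)=\Tr\tau_{\mathbf R}G_Y .
\label{irr}
\end{equation}
M\"obius inversion gives $F_X=\sum_{\emptyset\ne Y\subset X}G_Y$. Everything below rests on the following rule. \textit{The quantity $u_Y(\mathbf R)$ vanishes if $T$ is less than the infimum of the lengths of curves that lead from some point $\mathbf x$ to $\mathbf x+\mathbf R$ and meet every particle of $Y$.} For $\mathbf R=0$ this length is the shortest closed tour of the cluster.

To prove it, write $G_Y=\int\phi(t)C_Y(t)dt$, where $C_Y(t)=\sum_{Z\subset Y}(-1)^{|Y|-|Z|}\cos t\Omega_Z$. Let $P,P'$ be bounded sets with indicators $1_P,1_{P'}$. Suppose that every curve from $P$ to $P'$ meeting all particles of $Y$ has length at least $\ell$. We claim that
\begin{equation}
1_{P'}C_Y(t)1_P=0\qquad\text{for }|t|<\ell .
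\label{causal}
\end{equation}
Take $t>0$ and divide it into $I$ steps $\delta=t/I$. Tile space with cubes of diameter $\delta/I$, and insert the sum of their indicators before and after each step. Then $1_{P'}U_Z(t)1_P$ is a finite sum of terms
\[
1_{P'}1_{Q_I}U_Z(\delta)1_{Q_{I-1}}\cdots1_{Q_1}U_Z(\delta)1_{Q_0}1_P .
\]
By causality we need only chains of cubes in which neighbors are at most $\delta$ apart, $Q_0$ meets $P$, and $Q_I$ meets $P'$.

Suppose that every particle of $Y$ comes within $\delta$ of such a chain. The polygon through the centers of the cubes has length at most $t+\delta$. Adding two short end pieces and one detour for each particle, we get a curve from $P$ to $P'$ that meets all particles and has length $t+O(|Y|\delta)$. For large $I$ this is less than $\ell$, which is impossible. Hence each chain stays farther than $\delta$ from some particle $j\in Y$. Its term is then the same for $Z$ and for $Z\cup\{j\}$, and cancels in the alternating sum. This proves Eq.~(\ref{causal}).

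Finally, for any tiling by cubes $Q$,
\[
u_Y(\mathbf R)=\sum_Q\Tr\tau_{\mathbf R}1_{Q+\mathbf R}G_Y1_Q .
\]
A curve from $Q$ to $Q+\mathbf R$ becomes a curve from $\mathbf x$ to $\mathbf x+\mathbf R$ when extended by at most the diameter of $Q$. For small cubes every term therefore vanishes by Eq.~(\ref{causal}), and the rule is proved.

We now pass to the infinite crystal. \textit{For every window and every $\mathbf k$,}
\begin{equation}
\sum_n\big[f(\omega_n(\mathbf k))-f(\omega_n^0(\mathbf k))\big]
=\sum_{\mathbf R,[Y]}e^{-i\mathbf k\cdot\mathbf R}u_Y(\mathbf R),
\label{main}
\end{equation}
\textit{where $[Y]$ runs over nonempty clusters up to lattice translation. Only finitely many terms on the right are nonzero.}

Indeed, for a field starting in $\mathcal C$ the crystal can be replaced by the finite set of particles within distance $T$ of $\mathcal C$. If $Y$ contains any other particle, then $G_Y1_{\mathcal C}=0$. Hence $F_\Lambda1_{\mathcal C}=\sum_YG_Y1_{\mathcal C}$, a finite sum of trace-class operators. A solution with Bloch boundary conditions is the Bloch sum of the translates of a solution starting in one cell. On such fields $F_\Lambda$ therefore acts as
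\[
\sum_{\mathbf R}e^{-i\mathbf k\cdot\mathbf R}\,1_{\mathcal C}\tau_{\mathbf R}F_\Lambda1_{\mathcal C}.
\]
Its trace is the left side of Eq.~(\ref{main}), since gradients cancel. On the other hand, summing over the translates of one cluster gives
\[
\sum_{j\in\Lambda}\Tr1_{\mathcal C}\tau_{\mathbf R}G_{Y+j}1_{\mathcal C}
=\sum_{j\in\Lambda}\Tr1_{\mathcal C-j}\tau_{\mathbf R}G_Y1_{\mathcal C-j},
\]
which equals $u_Y(\mathbf R)$. This proves Eq.~(\ref{main}). The sum is finite because the rule bounds both $|\mathbf R|$ and the diameter of $Y$.

Let $\rho_\Lambda$ be the DOS of the crystal per cell and $\rho_0=v\omega^2/\pi^2$ that of vacuum. Averaging Eq.~(\ref{main}) over the Brillouin zone leaves only Wigner delays:
\begin{equation}
\int_0^\infty f\,(\rho_\Lambda-\rho_0)\,d\omega=\sum_{[Y]}u_Y(0).
\label{dos}
\end{equation}

If the particles are separated by gaps $g>0$, a curve meeting $N+1$ of them has length at least $Ng$, and a closed one at least $(N+1)g$. Consequently, \textit{only clusters of at most $N$ particles enter Eq.~(\ref{main}) for $T<Ng$, and Eq.~(\ref{dos}) for $T<(N+1)g$.} The admissible $T$ also grows linearly with $N$ when the particles touch. Let $N_1$ be the largest number of particles meeting a ball of unit diameter. Cutting a curve of length $\ell$ into unit pieces shows that it meets at most $N_1(\ell+1)$ particles. Thus any $T<(N+1)/N_1-1$ is admissible.

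Far fewer clusters suffice for a smaller $T$. Let $\Pi(\mathbf q)$ be the block of $q_1\times q_2\times q_3$ sites along the primitive vectors. A cluster spanning $y_i$ layers in direction $i$ has $\prod_i(q_i-y_i+1)_+$ translates in this block, where $x_+=\max(x,0)$. The backward difference of the $i$th factor is 1 for $y_i\le q_i$ and 0 otherwise. This gives the finite-lattice identity \cite{enting}
\begin{equation}
\sum_{\sigma\in\{0,1\}^3}(-1)^{|\sigma|}W_{\Pi(\mathbf q-\sigma)}(\mathbf R)
=\sum_{[Y]:\,y_i\le q_i}u_Y(\mathbf R),
\label{box}
\end{equation}
with $|\sigma|=\sigma_1+\sigma_2+\sigma_3$. Every omitted $Y$ contains two particles at least $L=\min_i(q_id_i-w_i)$ apart. Here $d_i$ is the spacing of the layers and $w_i$ is the width of $B$ normal to them. So \textit{eight blocks give the entire right side of Eq.~(\ref{main}) for $T<L$, and of Eq.~(\ref{dos}) for $T<2L$.}

In our example $d_i=d\sqrt{2/3}$, and blocks related by a permutation of the $q_i$ are congruent. Take $q_i=3$ and label the blocks by their numbers of spheres. Then
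\[
\int f(\rho_\Lambda-\rho_0)\,d\omega=\int f\,(\rho_{27}-3\rho_{18}+3\rho_{12}-\rho_8)\,d\omega
\]
exactly, for every window with $T\le7.4$ cm. The full expansion with at most 5 spheres is exact for $T<5.7$ cm. With at most 32 spheres it is exact for $T<31.35$ cm, or about 1 ns.

We next extract the dispersion curves. Fix a frequency range $0\le\omega\le\omega_*$, and let $\nu$ run over the numbers $\pm\omega_n(\mathbf k)$ with multiplicity. Consider real functions $h=O(|\omega|^{-2})$ whose Fourier transform is supported in $[-T/2,T/2]$. Since $h(\omega)^2+h(-\omega)^2$ is a window of duration $T$, Eq.~(\ref{main}) supplies $\sum_\nu h(\nu)^2$. The clusters therefore determine the Christoffel function \cite{nevai}
\[
\lambda(\mathbf k,\omega)=\inf\Big\{\sum_\nu h(\nu)^2:\ h(\omega)=1\Big\}.
\]
\textit{The set where $\lambda\ge1$ contains every $\omega_n(\mathbf k)$. For large $T$, each of its points in $[0,\omega_*]$ lies within $Ce^{-\gamma T}$ of some $\omega_n(\mathbf k)$. The constants $C,\gamma>0$ and the threshold on $T$ do not depend on $\mathbf k$.}

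The first assertion is immediate. For the second, fix $r>0$. By Eq.~(\ref{weyl}) there are constants $p\ge1$ and $J$, valid for all $\mathbf k$ and all $\omega$ in our range, such that at most $p$ of the $\nu$ satisfy $|\nu-\omega|<r$, and
\begin{equation}
\sum_{|\nu-\omega|\ge r}r^4|\nu-\omega|^{-4}\le J.
\label{tail}
\end{equation}
The same $J$ serves for all smaller $r$. With $e$ Euler's number, define
\begin{equation}
s_m(z)=\left[\frac{\sin(ez/r)}{ez/r}\right]^m,\qquad m=\left\lfloor\frac{rT}{2e}\right\rfloor .
\label{sm}
\end{equation}
Its Fourier transform is supported in $|t|\le me/r\le T/2$. For real $z$ it obeys $|s_m(z)|\le e^{-m}(r/|z|)^m$.

Let $\eta$ be the smaller of $r$ and the distance from $\omega$ to the nearest $\nu$. We may assume $\eta>0$. For $m\ge p+2$ choose
\[
h(\omega')=s_m(\omega'-\omega)\prod_{|\nu-\omega|<r}\frac{\omega'-\nu}{\omega-\nu}.
\]
This function equals 1 at $\omega$ and vanishes at the nearby $\nu$. At distance $z\ge r$ from $\omega$ it is bounded by
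\[
e^{-m}(r/z)^m(2z/\eta)^p\le e^{-m}(2r/\eta)^p(r/z)^2 .
\]
Hence $\lambda\le Je^{-2m}(2r/\eta)^{2p}$, and $\lambda\ge1$ forces $\eta\le2rJ^{1/(2p)}e^{-m/p}$. For large $T$ this is less than $r$, so $\eta$ is the actual distance. The claim follows with $\gamma=r/(2ep)$. No separation of the bands was assumed, so crossings are covered. Taking $T$ proportional to $N$ proves (i).

For the DOS we first note that \textit{$\rho_\Lambda$ is real analytic outside a discrete set of frequencies}, as one expects from the theory of analytically fibered operators \cite{gn}. Consider, on periodic fields, the form
\[
\int_{\mathcal C}\Big[\epsilon_\Lambda^{-1}|(\nabla+i\mathbf k)\times\mathbf H|^2+|(\nabla+i\mathbf k)\cdot\mathbf H|^2\Big]d\mathbf x .
\]
It is polynomial in $\mathbf k$ and comparable to $\int|(\nabla+i\mathbf k)\mathbf H|^2$, so it defines an analytic family with compact resolvent \cite{kato}. Its eigenvalues are the $\omega_n(\mathbf k)^2$ and the longitudinal values $|\mathbf k+\mathbf b|^2$, with $\mathbf b$ in the reciprocal lattice. Near any $\mathbf k$, those in a bounded range are eigenvalues of a finite matrix analytic in $\mathbf k$. The set of $(\mathbf k,\omega)$ for which at least $n$ eigenvalues do not exceed $\omega^2$ is therefore semianalytic.

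By the theorem of Comte, Lion and Rolin \cite{clr}, the volume of the sections of a globally subanalytic set is a polynomial in globally subanalytic functions of the parameter and their logarithms. A function of one variable of this kind is analytic except at finitely many points. We apply this to the Brillouin zone and a bounded range of $\omega$, sum over $n$, and subtract the longitudinal count $v\omega^3/6\pi^2$. This proves the assertion.

Let $\omega_0$ lie outside the exceptional set. Choose $r<\omega_0$ so that $\rho_\Lambda$ continues analytically to a neighborhood of the disk $|\omega-\omega_0|\le r$, and let $\rho_*$ bound it on the disk. In a gap, $\rho_*=0$ and $r$ is any number less than the distance to the nearest edge. In the spirit of the filters used against the Gibbs phenomenon \cite{tadmor}, put
\[
K(z)=\frac{\sin(mez/r)}{\pi z}\,s_m(z),
\]
with $m\ge3$ as in Eq.~(\ref{sm}). Then $f(\omega)=K(\omega-\omega_0)+K(\omega+\omega_0)$ is a window of duration $T$, and
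\begin{equation}
\Big|\rho_\Lambda(\omega_0)-\int_0^\infty\! f\rho_0\,d\omega-\sum_{[Y]}u_Y(0)\Big|
\le\Big(\rho_*+\frac{J}{\pi r}\Big)e^{-m}.
\label{point}
\end{equation}

To prove this, extend $\rho_\Lambda$ evenly. By Eq.~(\ref{dos}) we must compare $\rho_\Lambda(\omega_0)$ with $\int K(z)\rho_\Lambda(\omega_0+z)dz$. By the zone average of Eq.~(\ref{tail}), the region $|z|\ge r$ contributes at most $Je^{-m}/\pi r$. The rest is the imaginary part of the principal value
\[
\mathrm{PV}\int_{-r}^{r}\frac{e^{imez/r}}{\pi z}\,s_m(z)\,\rho_\Lambda(\omega_0+z)\,dz .
\]
Deform the contour onto the upper semicircle $|z|=r$. Half the residue at the origin gives $i\rho_\Lambda(\omega_0)$. Since $|e^{iw}\sin w|\le1$ for $\mathrm{Im}\,w\ge0$, we have $|e^{imez/r}s_m(z)|\le e^{-m}$ on the semicircle. The arc contributes at most $\rho_*e^{-m}$, and Eq.~(\ref{point}) follows.

For separated particles we may take $T=Ng$. \textit{The error in the unsmoothed DOS is then at most $C\exp(-rgN/2e)$. With only the eight blocks of Eq.~(\ref{box}) it is at most $C\exp(-rL/e)$.} For touching particles it is likewise exponentially small in $N$.

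A small DOS does not by itself prove that a gap is complete, but the same data can. On periodic fields with the energy norm, a change of $\mathbf k$ by $\Delta\mathbf k$ perturbs the first-order Maxwell operator by at most $|\Delta\mathbf k|$ in norm. Its spectrum moves by no more. Suppose that $\omega_0$ is a Bloch frequency, and that $\delta$ is smaller than $\omega_0$ and than the inradius of the zone. A ball of wave vectors of radius $\delta$ then supplies at least $v\delta^3/6\pi^2$ states per cell within $\delta$ of $\omega_0$.

Take $m\ge4$ even and $\delta=r/(e\sqrt m)$. Then $s_m\ge0$ everywhere, and $s_m(z)\ge(1-1/6m)^m\ge5/6$ for $|z|\le\delta$. Hence \textit{the inequality}
\begin{equation}
\int_{-\infty}^\infty s_m(\omega-\omega_0)\rho_\Lambda(\omega)\,d\omega<\frac{5v\delta^3}{36\pi^2}
\label{cert}
\end{equation}
\textit{proves that $\omega_0$ lies in a complete gap.} The left side is given exactly by Eq.~(\ref{dos}) with duration $me/r$, and the right side does not involve $\epsilon$. Conversely, if $\omega_0$ is at least $r$ away from the spectrum, the left side is at most $Je^{-m}$. For small $r$ the test then succeeds with $m=O(\ln r^{-1})$, that is, with clusters of $O(r^{-1}\ln r^{-1})$ particles. This completes (ii).

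Combining several clusters is essential. \textit{For spheres of index greater than 1 on an FCC lattice with $g>0$, there are a window $f$ and a constant $c_0>0$ such that every cluster $X$ of $N$ spheres obeys}
\begin{equation}
\Big|\int_0^\infty f\Big[\frac{\rho_X}{N}-(\rho_\Lambda-\rho_0)\Big]d\omega\Big|\ge c_0N^{-1/3}.
\label{lower}
\end{equation}
The exponent is exact, because counting translates as in Eq.~(\ref{box}) gives an error $O(1/q)$ for the block $\Pi(q,q,q)$ and any window.

To prove Eq.~(\ref{lower}), choose
\[
2g<T<\min\{3g,\;2(\sqrt2\,d-2a)\}.
\]
Only single spheres and nearest-neighbor pairs then contribute at $\mathbf R=0$. All these pairs are congruent, and we call their common contribution $u_2$. The crystal has six pairs per site. If $X$ has $b$ pairs, the integral in Eq.~(\ref{lower}) equals $-(6-b/N)u_2$.

The number $6N-b$ counts the maximal runs of consecutive sites of $X$ along the six bond directions. These directions are the edges of a tetrahedron, and they split into two lattice bases. For each basis the numbers of lattice lines meeting $X$ have product at least $N^2$, by the Loomis--Whitney inequality \cite{lw}. Their sum is thus at least $3N^{2/3}$. Hence $6N-b\ge6N^{2/3}$, and we may take $c_0=6|u_2|$.

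It remains to show that $u_2\ne0$ for some window. Suppose that it vanishes for all windows of duration $T$. Let $Y=\{1,2\}$ be the pair, $s=\kappa^2\ge1$, and $\mathcal G_Z=(\Omega_Z^2+s)^{-1}$. Then
\[
\Delta\equiv\mathcal G_{12}-\mathcal G_1-\mathcal G_2+\mathcal G_\emptyset
=\int\frac{e^{-\kappa|t|}}{2\kappa}\,C_Y(t)\,dt .
\]
Fix $T'$ with $2g<T'<T$. Split the integrand with a smooth even partition of unity into parts supported in $|t|<g$, in $0<|t|<T$, and in $|t|>T'$. The first part vanishes by Eq.~(\ref{causal}). The second is traceless by assumption. Equation (\ref{tr2}) bounds the third, so
\begin{equation}
|\Tr\Delta|\le C\kappa^3e^{-\kappa T'}.
\label{decay}
\end{equation}

We contradict this with the two-body determinant of Casimir theory \cite{kk}. Let $\theta=1-1/\epsilon$, evaluated inside a sphere, and let $\Gamma=\Omega_\emptyset^2\mathcal G_\emptyset$, so that $0\le\Gamma\le1$. Let $M$ be the compression of $1-\theta\Gamma$ to fields on $B_1\cup B_2$. Then $1-\theta\le M\le1$. Write $M=M_d+O$, where $M_d=M_1\oplus M_2$ is block diagonal. The off-diagonal part has the smooth kernel
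\begin{equation}
O_{12}(\mathbf x,\mathbf y)=\theta\,(\kappa^2-\nabla\otimes\nabla)\frac{e^{-\kappa|\mathbf x-\mathbf y|}}{4\pi|\mathbf x-\mathbf y|},
\label{kernel}
\end{equation}
so $O$ and its derivative are of trace class. Derivatives of operators with respect to $s$ are denoted by primes.

Let $V$ be $\sqrt\theta\,\nabla\times\mathcal G_\emptyset$ followed by restriction to the two spheres. The resolvent identity gives $\Delta=V^\dagger(M^{-1}-M_d^{-1})V$, and $VV^\dagger=M'$. Using $M^{-1}-M_d^{-1}=-M_d^{-1}OM^{-1}$ and $\Tr M_d^{-1}O'=0$, we find
\begin{align*}
\Tr\Delta&=\Tr M^{-1}O'-\Tr M_d^{-1}OM^{-1}M_d'\\
&=\frac{d}{ds}\ln\det(1+M_d^{-1}O)=-\frac{d\,\Xi}{ds}.
\end{align*}
Here $\Xi=-\ln\det(1-\Theta\Theta^\dagger)$ with $\Theta=M_1^{-1/2}O_{12}M_2^{-1/2}$, and $\|\Theta\|<1$ because $M\ge1-\theta$.

By Eq.~(\ref{kernel}), $\Xi\to0$ as $\kappa\to\infty$. Integrating Eq.~(\ref{decay}) therefore gives $\Xi\le C\kappa^4e^{-\kappa T'}$. But in the Hilbert--Schmidt norm $\Xi\ge\|\Theta\|_2^2\ge\|O_{12}\|_2^2$. The $3\times3$ matrix in Eq.~(\ref{kernel}) has trace $2\theta\kappa^2e^{-\kappa|\mathbf x-\mathbf y|}/(4\pi|\mathbf x-\mathbf y|)$. Pairs of points with $|\mathbf x-\mathbf y|<g+\eta$ have positive measure for every $\eta>0$, so $\Xi\ge c_\eta e^{-2\kappa(g+\eta)}$ with $c_\eta>0$. The two bounds are incompatible for $2(g+\eta)<T'$ and large $\kappa$. This proves (iii).

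We turn to disorder. Let the profiles $\chi_j$ of the particles be independent, identically distributed, uniformly bounded and nonnegative, each vanishing outside a fixed envelope $B_j$. This covers bounded random displacements, random radii and vacancies. The rule for $u_Y$ holds for every realization, with curves required to meet the envelopes. \textit{The infinite disordered crystal has a nonrandom DOS $\bar\rho$ per site, and for every window}
\begin{equation}
\int_0^\infty f\,(\bar\rho-\rho_0)\,d\omega=\sum_{[Y]}\langle u_Y(0)\rangle ,
\label{random}
\end{equation}
\textit{where the brackets denote the average over disorder.}

To see this, repeat a block of $q^3$ random particles periodically. The proof of Eq.~(\ref{dos}) applies to this superlattice. It expresses the windowed excess DOS per site as a finite sum, over classes $[Y]$, of averages of $u_{Y+j}(0)$ over the block. These variables are uniformly bounded by Eq.~(\ref{tr1}). Apart from a fraction $O(1/q)$ that cross the boundary, they are identically distributed and have dependence of finite range. By the law of large numbers the sum tends almost surely to the right side of Eq.~(\ref{random}). The supercell DOS are positive measures with a uniform cubic bound, by Eq.~(\ref{weyl}), and a countable family of windows distinguishes such measures. They therefore converge almost surely to a measure $\bar\rho$ satisfying Eq.~(\ref{random}). This proves (iv).

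The proof of Eq.~(\ref{point}) used only positivity, the cubic bound and local analyticity. It applies to $\bar\rho$ wherever $\bar\rho$ is analytic, in particular inside a surviving gap. For the half-radius displacements of Ref.~\onlinecite{yc}, the envelopes have radius $3a/2$ and are 0.475 cm apart, and they also contain the smaller defect spheres. Clusters of at most $N$ spheres are thus exact for $T<(N+1)\times0.475$ cm. Subtracting Eq.~(\ref{dos}) from Eq.~(\ref{random}) shows that the effect of disorder on the infinite crystal, seen through such a window, is exactly a combination of its mean effects on small clusters.

The scope of these results should be kept in mind. A known particle of course determines the bands through Maxwell's equations. Equations (\ref{main}) and (\ref{dos}) are instead linear relations between responses of open samples, and their coefficients depend only on the geometry. The number of clusters in the full expansion can grow exponentially with $T$, which amplifies errors in the data. The block formula (\ref{box}) has only eight terms of unit weight, at the price of $T\sim N^{1/3}$. We have assumed lossless, nondispersive particles, and we do not claim that the exponential rates are optimal.

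In conclusion, the irreducible response of a group of particles vanishes until light has had time to visit all of them. This makes the spectrum of an infinite photonic crystal, at any finite time resolution, an exact finite combination of the responses of open clusters. The resemblance found in Ref.~\onlinecite{yc} improves no faster than $N^{-1/3}$ for a single cluster of spheres. Combining clusters of at most $N$ particles recovers the dispersion curves, and the unsmoothed DOS away from a discrete set of frequencies, with errors exponentially small in $N$.

\end{document}
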